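# Short proofs of the Adamović–Perše theorems on conformal embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamović and Perše gave a criterion for an embedding of affine vertex algebras to be conformal at an arbitrary level. We prove it without expanding a Sugawara vector, by observing that a weight-two vector of a simple affine vertex algebra is determined by its action on weight one. We then prove all their branching rules by lowering primary vectors. The proofs use no fusion rules, no quantum Galois theory and no explicit singular vectors.

## 1. Introduction

Let $\mathfrak g$ be a simple complex Lie algebra with normalized invariant form $(\,,)$, and let $k\ne-h^\vee$. Write $N=N_{\mathfrak g}(k,0)$ for the universal affine vertex algebra and $V=L_{\mathfrak g}(k,0)$ for its simple quotient, which is an irreducible $\widehat{\mathfrak g}$-module. On both,
$$[x(m),y(n)]=[x,y](m+n)+mk\,(x,y)\,\delta_{m+n,0}.$$
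We write $Y(a,z)=\sum a_{(n)}z^{-n-1}$ and abbreviate $x(-1)\mathbf 1$ to $x$, so that $x_{(n)}=x(n)$. Both algebras are graded by $L(0)=\omega_{(1)}$, where $\omega$ is the Sugawara vector. We have $N_0=\mathbb C\mathbf 1$ and $N_1=\mathfrak g$.

Let $\mathfrak g=\mathfrak k\oplus W$, where $\mathfrak k$ is a reductive subalgebra and $W=\mathfrak k^\perp$. Assume that the induced levels of $\mathfrak k$ are noncritical, so that its Sugawara vector $\bar\omega\in N_2$ is defined. Put $\bar L(0)=\bar\omega_{(1)}$. The embedding is *conformal* if $\bar\omega=\omega$ in $V$. The main theorem of [AP] is the following.

**Theorem A** ([AP, Theorem 1.1]). *The embedding is conformal if and only if*
$$\bar L(0)x=x\qquad\text{for all }x\in W\tag{1}$$
*holds in $V$. If $W\neq0$ and (1) holds in $N$, then $N$ contains a singular vector of conformal weight $2$.*

For $k\ne0$ the map $N_1\to V_1$ is bijective, because $x(1)y=k(x,y)\mathbf 1$. So the two readings of (1) agree except in the trivial case $V=\mathbb C\mathbf 1$. The assumption $W\ne0$ is implicit in [AP]. It is needed because $N$ is simple for generic $k$.

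The other results of [AP] are a general decomposition theorem and the branching rules in its Tables A and 1 and its Section 5. They are restated and proved in Sections 4 and 5 below.

### Previous proofs

For the unitary theory see [AGO, Kö]. At arbitrary level, the simplest proof of Theorem A that I know is the original one. Later papers quote it or state variants of it [AKMPP1, AKMPP3, AMPP]. The criterion of [AMP] addresses a different situation, in which the subalgebra contains the whole weight-one space.

The proof in [AP] shows that $x(1)$ kills $\omega-\bar\omega$. For $x\in W$ it expands $\bar\omega$ in dual bases of the ideals of $\mathfrak k$ and commutes $x(1)$ through the expansion. It removes the central terms by orthogonality, and then uses the Sugawara formula again to recognize a sum of double commutators as $\bar L(0)x$.

For the branching rules, [AP] uses fusion-rule arguments and the quantum Galois theory of [DM]. A detailed version of the fusion argument is in [AMPP, Theorem 2.3]. The pairs $F_4\subset E_6$ and $G_2\subset D_4$ also require calculations with explicit singular vectors. The cases with $\mathfrak g$ of type $A$ are quoted in [AP] from earlier work.

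### What is new

1. **A proof of Theorem A with no Sugawara computation** (Section 2). The original proof is already short, and we keep its appeal to irreducibility. Its computation is replaced by one instance of skew-symmetry, which gives both implications at once. The proof uses neither orthogonality nor the structure of $\mathfrak k$. It gives the stronger statement that $V_2\to\operatorname{End}V_1$, $a\mapsto a_{(1)}$, is injective.

2. **Elementary proofs of all the decompositions in [AP]** (Sections 3–5). Three short lemmas replace the fusion rules, the Galois theory and the singular vector calculations. This is the larger saving.

3. **A sharper numerical test** (Theorem B). In weight two only the symmetric square $S^2W$ matters, and no automorphism is required. The known test ([AKMPP1, §2.2], [AMPP, §2]) uses all of $W\otimes W$, and is inconclusive in five of the seven rows of our table.

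No result of [AP] is used.

## 2. Proof of the main theorem

Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, a vector killed by $\mathfrak g(1)$ is killed by every $\mathfrak g(n)$ with $n>0$. If it has weight $d>0$, then by the PBW theorem it generates a submodule lying in weights $\ge d$. As $V$ is irreducible, we get the standard fact
$$v\in V_d,\quad d>0,\quad \mathfrak g(1)v=0\quad\Longrightarrow\quad v=0.\tag{2}$$

Let $x$ have weight $1$ and $a$ have weight $2$, in $N$ or in $V$. Let $T$ be the translation operator. Skew-symmetry, $Y(x,z)a=e^{zT}Y(a,-z)x$ [K, §4.2], gives
$$x(1)a=a_{(1)}x-T(a_{(2)}x)=a_{(1)}x,\tag{3}$$
because $a_{(n)}x=0$ for $n\geq 3$, $a_{(2)}x\in\mathbb C\mathbf 1$ and $T\mathbf 1=0$.

By (2) and (3), *a vector $a\in V_2$ is determined by the operator $a_{(1)}$ on $V_1$.* For $\omega$ this operator is the identity. Hence $\bar\omega=\omega$ in $V$ if and only if $\bar L(0)$ is the identity on $V_1$. It is already the identity on $\mathfrak k$, since $\bar\omega$ is the Sugawara vector of $\mathfrak k$. This proves the equivalence.

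Now suppose that $W\ne0$ and that (1) holds in $N$. By (3), the finite-dimensional $\mathfrak g$-module
$$\{v\in N_2:\mathfrak g(1)v=0\}$$
contains $\omega-\bar\omega$. This vector is nonzero: in $N_2/\mathfrak g(-2)\mathbf 1\cong S^2\mathfrak g$, the image of $\omega$ is a nondegenerate tensor, whereas the image of $\bar\omega$ lies in $S^2\mathfrak k$. Any highest weight vector of this module is a singular vector of weight $2$. ∎

## 3. Primary vectors

From now on $k\ne0$ and, as in the decomposition results of [AP], $\mathfrak k$ is simple. Let $k'$ be its level, that is, $k$ times the Dynkin index. Write $E(\nu)$ for the irreducible finite-dimensional $\mathfrak k$-module of highest weight $\nu$. Write $\mathcal L(\nu)$ for the irreducible $\widehat{\mathfrak k}$-module of level $k'$ with top component $E(\nu)$. Using the normalized form of $\mathfrak k$, put
$$c(\nu)=(\nu,\nu+2\rho_{\mathfrak k}),\qquad h(\nu)=\frac{c(\nu)}{2(k'+h^\vee_{\mathfrak k})}.$$

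Call $v\in V$ *primary* if $\mathfrak k(n)v=0$ for all $n>0$. The primary vectors form a graded $\mathfrak k$-module $P=\bigoplus P_d$, whose highest weight vectors are the $\widehat{\mathfrak k}$-singular vectors of $V$. From $u(1)x=k(u,x)\mathbf 1$ we get
$$P_0=\mathbb C\mathbf 1,\qquad P_1=W.$$

By the Sugawara formula, $\bar L(0)$ acts on a submodule $E(\nu)\subset P$ by $h(\nu)$. So Theorem A says that the embedding is conformal exactly when $h=1$ on every constituent of $W$. **We assume this in Sections 3 and 4.** Then $\bar L(0)=L(0)$, so all $\widehat{\mathfrak k}$-submodules of $V$ are graded, and
$$E(\nu)\subset P_d\quad\Longrightarrow\quad h(\nu)=d.\tag{4}$$
We identify $W^*$ with $W$ using $(\,,)$.

**Lemma 1 (lowering).** *If $d>0$, every irreducible $\mathfrak k$-submodule $E\subset P_d$ embeds in $W\otimes P_e$ for some $e<d$.*

*Proof.* By (2), $W(1)E\neq0$. Let $n\ge1$ be the largest integer with $W(n)E\ne0$. For $u\in\mathfrak k$, $w\in W$, $v\in E$ and $m>0$,
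$$u(m)w(n)v=w(n)u(m)v+[u,w](m+n)v=0.$$
So $v\mapsto(w\mapsto w(n)v)$ is a nonzero $\mathfrak k$-map $E\to\operatorname{Hom}(W,P_{d-n})\cong W\otimes P_{d-n}$. ∎

**Lemma 2 (symmetry).** *The $\mathfrak k$-module $P_2$ embeds in $S^2W$.*

*Proof.* The $\mathfrak k$-map $P_2\to W^*$ given by $v\mapsto(w\mapsto w(2)v)$ is zero, since $h=2$ on its source and $h=1$ on its target. Thus $\mathfrak g(2)P_2=0$.

For $v\in P_2$ define a bilinear form on $\mathfrak g$ by
$$B_v(x,y)\mathbf 1=x(1)y(1)v.$$
It is symmetric because $[x,y](2)v=0$, and it vanishes when $y\in\mathfrak k$. So $v\mapsto B_v$ is a $\mathfrak k$-map $P_2\to S^2W^*\cong S^2W$. It is injective by (2), applied twice. ∎

For the third lemma we use the standard invariant form on $V$. It is the unique bilinear form with
$$\langle\mathbf 1,\mathbf 1\rangle=1,\qquad\langle x(n)v,v'\rangle=-\langle v,x(-n)v'\rangle .$$
To obtain it, let $\widehat{\mathfrak g}$ act on the graded dual of $V$ by $(x(n)f)(v)=-f(x(-n)v)$. This is an irreducible vacuum module of level $k$, so it is isomorphic to $V$. Thus the spaces $V_d$ are mutually orthogonal, and the form is nondegenerate on each of them.

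By uniqueness, the form is symmetric and invariant under $\operatorname{Aut}\mathfrak g$. On $V_1$ it equals $-k(\,,)$. In particular it is nondegenerate on $P_0$ and on $P_1$.

**Lemma 3 (splitting).** *Suppose that the form is nondegenerate on every $P_d$. Write $P=\bigoplus E_i$ with each $E_i\cong E(\nu_i)$ homogeneous. Then $E_i$ generates a copy of $\mathcal L(\nu_i)$, and $V=\bigoplus\mathcal L(\nu_i)$.*

*Proof.* Put $\mathfrak k_-=\bigoplus_{n>0}\mathfrak k(-n)$. By invariance, $P$ is the orthogonal complement of $\mathfrak k_-V$. The hypothesis therefore gives
$$V=P\oplus\mathfrak k_-V.\tag{5}$$
By induction on the weight, $V$ is the sum of the $\widehat{\mathfrak k}$-submodules $M_i=U(\mathfrak k_-)E_i$.

Since $M_i=E_i+\mathfrak k_-M_i$, equation (5) gives $M_i\cap P=E_i$. The vectors of least weight in any nonzero graded submodule are primary. Hence every nonzero submodule of $M_i$ contains $E_i$, and $M_i$ is irreducible. Likewise the kernel of $\bigoplus M_i\to V$ is zero, because it contains no nonzero primary vector. ∎

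## 4. Decomposition theorems

Write $W=\bigoplus_{i=1}^sE(\mu_i)$ and put $\mu_0=0$. We give two sufficient conditions for
$$V=\mathcal L(0)\oplus\mathcal L(\mu_1)\oplus\dots\oplus\mathcal L(\mu_s).\tag{6}$$
This decomposition includes the simplicity of the vertex subalgebra generated by $\mathfrak k$.

**Theorem B.** *Suppose that no constituent of $S^2W$ has $h=2$, and that no constituent of $W\otimes W$ has $h\in\{3,4,\dots\}$. Then (6) holds.*

**Theorem C** ([AP, Theorem 3.1]). *Suppose that $\mathfrak k$ is the fixed algebra of an automorphism $\sigma$ of order $s+1$. Let $\xi$ be a primitive $(s+1)$-th root of unity, and suppose that $E(\mu_i)$ is the $\xi^i$-eigenspace of $\sigma$ in $\mathfrak g$ for $1\le i\le s$. Let $V^l$ be the $\xi^l$-eigenspace in $V$. For all $1\le i,j\le s$, with $l=i+j \bmod (s+1)$, suppose that*
$$E(\mu_i)\otimes E(\mu_j)=E(\mu_l)\oplus\bigoplus_rE(\nu_{r,i,j})$$
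*and that $V^l$ has no $\widehat{\mathfrak k}$-singular vector of $\mathfrak k$-weight $\nu_{r,i,j}$. Then (6) holds, with $V^l=\mathcal L(\mu_l)$.*

*Proof of both theorems.* By Lemma 3, it suffices to show that $P_d=0$ for all $d\ge2$. Otherwise take the least $d\geq2$ with $P_d\ne0$, and an irreducible submodule $E\cong E(\nu)$ of $P_d$. By (4), $h(\nu)=d$, so $E$ does not embed in $W\otimes P_0=W$. By Lemma 1, it embeds in $W\otimes P_1=W\otimes W$.

In Theorem B this forces $d=2$, which Lemma 2 excludes.

In Theorem C, choose $E$ inside some $V^l$. The map constructed in Lemma 1 commutes with $\sigma$, so $E$ occurs in some $E(\mu_i)\otimes E(\mu_j)$ with $i+j\equiv l$. Since $h(\mu_l)\le1<d$, the weight $\nu$ is one of the $\nu_{r,i,j}$. A highest weight vector of $E$ then contradicts the hypothesis. Finally, $\sigma$ commutes with $\widehat{\mathfrak k}$, so it acts on the summand $\mathcal L(\mu_l)$ by $\xi^l$. ∎

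## 5. The branching rules

In the table, modules are denoted by their highest weights. The $\varpi_i$ are the fundamental weights in Bourbaki's numbering. For $\mathfrak{so}_n$ and $\mathfrak{sp}_{2\ell}$ we use partitions. The sixth column lists all constituents of $S^2W$ other than the trivial module and the constituents of $W$.

| | $\mathfrak k\subset\mathfrak g$ | $k,\ k'$ | $W$ | $c$ on $W$ | rest of $S^2W$ | values of $h$ |
|---|---|---|---|---|---|---|
| 1 | $\mathfrak{so}_n\subset\mathfrak{so}_{n+1}$, $n\ge5$ | $\frac{3-n}2,\ \frac{3-n}2$ | $[1]$ | $n-1$ | $[2]$ | $2+\frac2{n-1}$ |
| 2 | $\mathfrak{sp}_{2\ell}\subset\mathfrak{sl}_{2\ell}$, $\ell\ge3$ | $-1,\ -1$ | $[1^2]$ | $2\ell$ | $[2^2]$; $[1^4]$ if $\ell\ge4$ | $2+\frac1\ell$; $2-\frac2\ell$ |
| 3 | $\mathfrak{so}_n\subset\mathfrak{sl}_n$, $n\ge5$ | $1,\ 2$ | $[2]$ | $2n$ | $[4]$; $[2^2]$ | $2+\frac4n$; $2-\frac2n$ |
| 4 | $\mathfrak{so}_3\subset\mathfrak{sl}_3$ | $1,\ 4$ | $4\varpi_1$ | $12$ | $8\varpi_1$ | $\frac{10}3$ |
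| 5 | $F_4\subset E_6$ | $-3,\ -3$ | $\varpi_4$ | $12$ | $2\varpi_4$ | $\frac{13}6$ |
| 6 | $A_2\subset G_2$ | $-\frac53,\ -\frac53$ | $\varpi_1,\ \varpi_2$ | $\frac83$ | $2\varpi_1,\ 2\varpi_2$; $\varpi_1+\varpi_2$ | $\frac52$; $\frac94$ |
| 7 | $G_2\subset\mathfrak{so}_7$ | $-2,\ -2$ | $\varpi_1$ | $4$ | $2\varpi_1$ | $\frac73$ |

The pair $\mathfrak{sp}_4\subset\mathfrak{sl}_4$ is row 1 with $n=5$.

These are classical finite-dimensional data; see the tables in [OV]. In rows 1–3 the Casimir values are
$$c[\lambda]=\sum_i\lambda_i(\lambda_i+n-2i)\ \text{ for }\mathfrak{so}_n,\qquad c[\lambda]=\tfrac12\sum_i\lambda_i(\lambda_i+2\ell+2-2i)\ \text{ for }\mathfrak{sp}_{2\ell}.$$
The symmetric squares in rows 2 and 3 come from $S^2\Lambda^2=\mathbb S_{(2,2)}\oplus\Lambda^4$ and $S^2S^2=S^4\oplus\mathbb S_{(2,2)}$ by removing traces. In rows 4–7 the dimensions are
$$15=9+5+1,\qquad 351=324+26+1,\qquad 21=6+6+8+1,\qquad 28=27+1.$$

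The following theorem contains Table A, Theorems 4.1 and 5.4, and Corollary 5.5 of [AP].

**Theorem D.**

(a) *Every embedding in the table is conformal and satisfies (6).*

(b) *The embedding $G_2\subset D_4$ is conformal at $k=k'=-2$. As $\widehat G_2$-modules,*
$$L_{D_4}(-2,0)=\mathcal L(0)\oplus\mathcal L(\varpi_1)^{\oplus2}\oplus\mathcal L(\varpi_2),\qquad L_{B_3}(-2,\varpi_1)=\mathcal L(\varpi_1)\oplus\mathcal L(\varpi_2).$$

*Proof of (a).* In each row the value of $c$ on $W$ equals $2(k'+h^\vee_{\mathfrak k})$, so the embedding is conformal. The last column shows that $h\ne2$ on $S^2W$.

If $E(\nu)$ occurs in $E(\mu_i)\otimes E(\mu_j)$ and $\lambda=\mu_i+\mu_j$, then
$$c(\lambda)-c(\nu)=(\lambda-\nu,\lambda+\nu+2\rho_{\mathfrak k})\ge0.$$
Since $E(\lambda)$ occurs in $S^2W$, the maximum of $h$ on $W\otimes W$ appears in the last column. It is less than $3$ except in row 4. In that row the values of $h$ on $W\otimes W$ are $0,\frac13,1,2,\frac{10}3$. So Theorem B applies in every row. ∎

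*Proof of (b).* The group $S_3$ of diagram automorphisms of $D_4$ fixes $\mathfrak k=G_2$ pointwise. Denoting $G_2$-modules by their dimensions, we have $W=\mathbf 7\otimes R$, where $R$ is the two-dimensional irreducible representation of $S_3$. Here $\mathbf 7=E(\varpi_1)$ and $\mathbf{14}=E(\varpi_2)$. We also have
$$S^2\mathbf 7=\mathbb C\oplus\mathbf{27},\qquad\Lambda^2\mathbf 7=\mathbf 7\oplus\mathbf{14},\qquad\mathbf 7\otimes\mathbf{14}=\mathbf 7\oplus\mathbf{27}\oplus\mathbf{64}.$$
On $\mathbb C,\mathbf 7,\mathbf{14},\mathbf{27},\mathbf{64}$ the values of $h$ are $0,1,2,\frac73,\frac72$. In particular the embedding is conformal.

The module $\mathbf{14}$ occurs once in $S^2W$. By Lemma 2 and (4), $P_2$ is either $0$ or $\mathbf{14}$. Thus no constituent of $W\otimes(P_0\oplus P_1\oplus P_2)$ has $h\in\{3,4,\dots\}$. By Lemma 1 and induction, $P_d=0$ for all $d\ge3$.

Let $V^-$ be the part of $V$ on which $S_3$ acts by the sign character. It is a $\widehat{\mathfrak k}$-submodule, and it vanishes in weights $0$ and $1$. We claim that it is nonzero. Let $H_1,H_3,H_4$ be the simple coroots permuted by $S_3$, and put
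$$a=H_1-H_3,\qquad b=H_3-H_4,\qquad v=a(-2)b-b(-2)a.$$
The vectors $a,b$ span a copy of $R$, and $\Lambda^2R$ is the sign character. So $v\in V^-$. Moreover
$$a(2)v=2k\big((a,a)b-(a,b)a\big)\ne0,$$
which proves the claim.

The vectors of least weight in $V^-$ are primary, so that weight must be $2$. Hence $P_2=V_2^-\cong\mathbf{14}$. The invariant form is nondegenerate on $V_2^-$, because it is $S_3$-invariant and the sign character is self-dual. Lemma 3 now gives the first decomposition.

Finally, rows 1 and 7 give
$$L_{D_4}(-2,0)=L_{B_3}(-2,0)\oplus L_{B_3}(-2,\varpi_1),\qquad L_{B_3}(-2,0)=\mathcal L(0)\oplus\mathcal L(\varpi_1).$$
The second decomposition follows by comparing multiplicities. ∎

**Remark.** In rows 2, 3, 4, 5 and 7, the module $W\otimes W$ does have a constituent with $h=2$. Its highest weight is $[2,1^2]$, $[3,1]$, $6\varpi_1$, $\varpi_3$ and $\varpi_2$, respectively. This is why the earlier numerical test is inconclusive there, and why [AP] computes with root vectors of $E_6$. In each case that constituent lies in $\Lambda^2W$ and not in $S^2W$, so Lemma 2 excludes it.

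**Sources of ideas.** The reduction to $\mathfrak g(1)$ in Section 2 is the first step of the proof in [AP]. Using skew-symmetry to recognize singular vectors is a standard device; see for example [AKMPP2, §3]. The choice of a largest mode in Lemma 1 is dual to a step in the fusion argument of [AMPP, Theorem 2.3]. Invariant forms are applied to conformal embeddings, for a different purpose, in [AMP].
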